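\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\mb}{\mathbf}
\newcommand{\indicator}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title[Finite Rank Deformations and Self-Avoiding Paths]
{On Delocalized Finite Rank Deformations of Wigner Matrices:
A Proof by Self-Avoiding Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Renfrew and Soshnikov on the outliers of a
Wigner matrix with finite fourth moments under a delocalized perturbation of finite
rank. The proof writes down approximate eigenvectors as sums over self-avoiding paths.
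Its only input from random matrix theory is the Bai--Yin theorem on the operator norm.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main result of Renfrew and Soshnikov \cite{RS},
which describes the fluctuations of the outliers that a delocalized perturbation creates
in the spectrum of a Wigner matrix.

Throughout, $\mb X_N:=N^{-1/2}\mb W_N$, where $\mb W_N=(W_{ij})$ is an $N\times N$ real
symmetric ($\beta=1$) or Hermitian ($\beta=2$) random matrix. The entries on and above
the diagonal are independent and centered. Their laws may depend on $i,j,N$, subject to
\begin{equation}
\label{moments}
\E|W_{ij}|^2=\sigma^2>0 \ \ (i\neq j),\quad
m_4:=\sup_{i\neq j,\,N}\E|W_{ij}|^4<\infty,\quad
\sigma_1^2:=\sup_{i,N}\E W_{ii}^2<\infty .
\end{equation}
When $\beta=2$, the real and imaginary parts of each off-diagonal entry are independent
and have equal variances, so that $\E W_{ij}^2=0$. We also require that for every
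$\epsilon>0$, as $N\to\infty$,
\begin{equation}
\label{lindeberg}
\frac1{N^2}\sum_{i<j}\E\big[|W_{ij}|^4\indicator{|W_{ij}|\geq\epsilon\sqrt N}\big]
+\frac1N\sum_i\E\big[W_{ii}^2\indicator{|W_{ii}|\geq\epsilon\sqrt N}\big]\to0 .
\end{equation}
These are the hypotheses of \cite{RS}, except that the first sum there has the more
restrictive threshold $\epsilon N^{1/4}$.

By a GOE ($\beta=1$) or GUE ($\beta=2$) matrix of variance $s^2$ we mean a centered
Gaussian real symmetric or Hermitian matrix $\mb G$ with
\begin{equation}
\label{goe}
\E[G_{pl}G_{p'l'}]=s^2\big(\delta_{pl'}\delta_{lp'}+(2-\beta)\delta_{pp'}\delta_{ll'}\big).
\end{equation}

We quote one fact about Wigner matrices, the theorem of Bai and Yin \cite{BY} in its form
for entries that need not be identically distributed. Condition \eqref{lindeberg} is used
nowhere else.

\begin{theorem}[\cite{BY}; Proposition 2.1 in \cite{ORS}]
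\label{thm:norm}
Under the assumptions above, $\|\mb X_N\|\to2\sigma$ in probability.
\end{theorem}

The perturbation $\mb A_N$ is a deterministic matrix of rank $r$ in the symmetry class of
$\mb W_N$. Its distinct eigenvalues, zero included, are $\theta_1>\dots>\theta_J$, with
multiplicities $k_1,\dots,k_J$. The nonzero eigenvalues and their multiplicities do not
depend on $N$. We write $\lambda_1(\mb B)\geq\lambda_2(\mb B)\geq\dots$ for the
eigenvalues of a Hermitian matrix $\mb B$, and $\lambda_i:=\lambda_i(\mb X_N+\mb A_N)$.
For real $\theta$ with $|\theta|>\sigma$, put
\begin{equation}
\label{rhoc}
\rho_\theta:=\theta+\frac{\sigma^2}{\theta},\qquad
c_\theta:=\frac{\theta^2}{\theta^2-\sigma^2}.
\end{equation}

The study of such deformations goes back to F\"uredi and Koml\'os \cite{FK}. The
transition at $|\theta|=\sigma$ was established by P\'ech\'e \cite{P} and by F\'eral and
P\'ech\'e \cite{FP}. Capitaine, Donati-Martin and F\'eral \cite{CDF1}, \cite{CDF} showed
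that each $\theta_j$ with $|\theta_j|>\sigma$ produces $k_j$ outliers near
$\rho_{\theta_j}$, and that their fluctuations depend on the shape of the eigenvectors of
$\mb A_N$. They assumed a symmetric entry distribution with a Poincar\'e inequality.
Under moment assumptions only, localized eigenvectors were treated by Pizzo, Renfrew and
Soshnikov \cite{PRS}, and delocalized ones in \cite{RS}. In the delocalized case the
answer involves the Hermitian matrix
\begin{equation}
\label{M3}
(\mb M_3)_{ij}:=\E\big[|W_{ij}|^2W_{ij}\big]\quad(i\neq j),\qquad (\mb M_3)_{ii}:=0 .
\end{equation}

\begin{theorem}[Theorem 1.3 in \cite{RS}]
\label{thm:main}
Fix $j$ with $|\theta_j|>\sigma$. Let the columns of the $N\times k_j$ matrix $\mb U_N$ be
orthonormal eigenvectors of $\mb A_N$ for $\theta_j$, real if $\beta=1$, and suppose that
their $\ell^\infty$ norms tend to zero. Then, on a suitable extension of the probability
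space, there are $k_j\times k_j$ GOE (GUE) matrices $\mb G_N$ of variance
$\theta_j^2\sigma^2/(\theta_j^2-\sigma^2)$ such that, for $1\leq i\leq k_j$,
\begin{equation}
\label{main}
c_{\theta_j}\sqrt N\big(\lambda_{k_1+\dots+k_{j-1}+i}-\rho_{\theta_j}\big)
-\lambda_i\Big(\mb G_N+\frac1{\theta_j^2N}\mb U_N^*\mb M_3\mb U_N\Big)\to0
\end{equation}
in probability.
\end{theorem}

Nothing is assumed about the other eigenvectors of $\mb A_N$, and the deterministic term
in \eqref{main} need not converge.

We know of two earlier routes to this result, and both study bilinear forms of the
resolvent of $\mb X_N$. In \cite{RS}, the reduction to these forms is taken from
\cite{PRS}. Their mean is found by a cumulant expansion to seventh order, which rests on
earlier estimates for resolvent entries. Their fluctuations are found by adapting the
martingale argument of Bai and Pan \cite{BP} with the help of the Steinitz rearrangement
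theorem, and a separate argument removes the diagonal of $\mb W_N$. Knowles and Yin
\cite{KY1}, \cite{KY2} use the isotropic local semicircle law and a comparison with the
Gaussian case. They need entries with subexponential decay. In return they cover general
eigenvectors and eigenvalues $\theta_j$ that approach $\pm\sigma$, which we do not
consider.

Our proof instead exhibits approximate eigenvectors of $\mb X_N+\mb A_N$ and computes
their Rayleigh quotients. Dividing $\mb W_N$ and $\mb A_N$ by $\sigma$, \emph{we assume
from now on that $\sigma=1$}, and we usually omit the subscript $N$. We write
$\langle\mb v,\mb u\rangle=\mb v^*\mb u$, and $\mb e_1,\dots,\mb e_N$ for the standard
basis of $\C^N$.

A \emph{path} of length $|\gamma|=n\geq0$ is a sequence $\gamma=(i_0,\dots,i_n)$ of
\emph{distinct} indices in $\{1,\dots,N\}$. Put
$W_\gamma:=W_{i_0i_1}\cdots W_{i_{n-1}i_n}$, an empty product being $1$. For real
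$\theta$ with $|\theta|>1$, define
\begin{equation}
\label{S}
\mb S_n:=N^{-n/2}\sum_{|\gamma|=n}W_\gamma\,\mb e_{i_0}\mb e_{i_n}^*,\qquad
\mb S=\mb S(\theta):=\sum_{n\geq0}\theta^{-n}\mb S_n .
\end{equation}
These matrices are Hermitian, $\mb S_0=\mb I$, and $\mb S_n=0$ for $n\geq N$. Define the
remainder $\mb T=\mb T(\theta)$ by
\begin{equation}
\label{T}
(\mb X-\rho_\theta)\,\mb S=-\theta\,\mb I+N^{-1/2}\,\mb T .
\end{equation}
The first step is a second moment estimate, which needs no delocalization.

\begin{proposition}
\label{prop:bounds}
There is a constant $C=C(\theta,m_4,\sigma_1)$ such that, for all $N$ and all
deterministic unit vectors $\mb u,\mb v$,
\[
\E\|\mb T\mb u\|^2\leq C,\qquad
\E\big|\langle\mb v,(\mb S-\mb I)\mb u\rangle\big|^2\leq C/N .
\]
\end{proposition}

If $\mb A\mb u=\theta\mb u$, it follows that $\mb S\mb u$ solves the eigenvalue equation
for $\mb X+\mb A$ at $\rho_\theta$ up to an error of order $N^{-1/2}$. For an isolated
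eigenvalue, the error of a Rayleigh quotient is quadratic in the error of the equation,
so this is accurate enough to detect the fluctuations. The second step identifies the
deterministic parts of the quotient.

\begin{theorem}
\label{thm:centering}
Fix $m$. Let $\mb U$ be a deterministic $N\times m$ matrix with orthonormal columns, real
if $\beta=1$, whose entries tend to zero uniformly as $N\to\infty$. Then, in probability,
\[
(\mb S\mb U)^*\mb S\mb U\to c_\theta\mb I,\qquad
(\mb S\mb U)^*\mb T\mb U-\frac1{\theta^2N}\mb U^*\mb M_3\mb U\to0 .
\]
\end{theorem}

The last step identifies the random part.

\begin{theorem}
\label{thm:clt}
For $\mb U$ as in Theorem \ref{thm:centering}, the matrix
$\mb\Gamma_N:=\theta\sqrt N\,\mb U^*(\mb S-\mb I)\mb U$ converges in distribution to an
$m\times m$ GOE (GUE) matrix of variance $c_\theta$.
\end{theorem}

The tools have a history. Matrices of self-avoiding paths were used for community
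detection by Massouli\'e \cite{Ma}. Hopkins and Steurer \cite{HS} and Ding, Hopkins and
Steurer \cite{DHS} used such paths, with second moment computations, to estimate the spike
of a deformed Wigner matrix. Lemma \ref{lem:recurrence} below is a variant of the relation
between non-backtracking walks and Chebyshev polynomials; see Sodin \cite{So} and
Feldheim and Sodin \cite{FS}. Zhang \cite{Z} uses Chebyshev polynomials to approximate the
top eigenvector of the spiked GOE. The pairing argument of Section \ref{sec:fluct} is the
usual proof that sums over copies of a connected graph are asymptotically Gaussian; see
Janson \cite{Ja} and, for Wigner matrices, Jones and Pesenti \cite{JP}. We count the
outliers by the standard finite rank reduction, as in \cite{BN} and \cite{GHLZ}. What this
paper adds is the use of \eqref{T}, with its remainder kept exactly, to obtain the law of
the outliers on the scale $N^{-1/2}$.

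Section \ref{sec:exp} computes $\mb T$ and proves Proposition \ref{prop:bounds}. Section
\ref{sec:fluct} derives Theorems \ref{thm:centering} and \ref{thm:clt} from one counting
lemma. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, using a lemma of linear
algebra that is proved in the Appendix.

\section{Expectations of sums over paths}
\label{sec:exp}

Multiplication by $\mb X$ adds one step at the start of a path, and this step may land on
the path itself. To record these terms, for $\gamma=(i_0,\dots,i_n)$ and $0\leq a\leq n$
put
\[
W_{\gamma,a}:=
\begin{cases}
W_{i_ai_0}W_\gamma, & a\neq1,\\
\big(|W_{i_0i_1}|^2-1\big)W_{(i_1,\dots,i_n)}, & a=1,
\end{cases}
\qquad
\mb T_{n,a}:=N^{-n/2}\sum_{|\gamma|=n}W_{\gamma,a}\,\mb e_{i_a}\mb e_{i_n}^* .
\]
The \emph{root} of a term is its row index: $i_0$ in $\mb S_n$, and $i_a$ in
$\mb T_{n,a}$.

\begin{lemma}
\label{lem:recurrence}
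For every $n\geq0$, with $\mb S_{-1}:=0$,
\begin{equation}
\label{recurrence}
\mb X\mb S_n=\mb S_{n+1}+\Big(1-\frac nN\Big)\mb S_{n-1}
+N^{-1/2}\sum_{a=0}^n\mb T_{n,a}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\mb X\mb S_n=N^{-(n+1)/2}\sum_{|\gamma|=n}\sum_{i=1}^N
W_{ii_0}W_\gamma\,\mb e_i\mb e_{i_n}^* .
\]
The terms with $i\notin\gamma$ add up to $\mb S_{n+1}$. For $a\neq1$, the terms with
$i=i_a$ add up to $N^{-1/2}\mb T_{n,a}$. For $i=i_1$, write
$W_{i_1i_0}W_\gamma=W_{\gamma,1}+W_{(i_1,\dots,i_n)}$. The first summand gives
$N^{-1/2}\mb T_{n,1}$. The second gives $(1-n/N)\mb S_{n-1}$, because each path
$(i_1,\dots,i_n)$ leaves $N-n$ choices for $i_0$.
\end{proof}

Multiplying \eqref{recurrence} by $\theta^{-n}$, summing over $n$, and comparing with
\eqref{T}, we find
\begin{equation}
\label{Tsum}
\mb T=\sum_{n\geq0}\sum_{a=0}^n\theta^{-n}\mb T_{n,a}
-N^{-1/2}\sum_{n\geq1}n\theta^{-n}\mb S_{n-1}.
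\end{equation}

Let $G$ be a graph with vertices in $\{1,\dots,N\}$, with loops allowed but no multiple
edges. A \emph{monomial on $G$} is a product that has one factor for each edge $\{i,j\}$
of $G$, this factor being a centered, square integrable function of $W_{ij}$. The complex
conjugate of a monomial on $G$ is again one. Independence gives the following rule, which
we apply only to products with at most two unbounded monomials.
\begin{equation}
\label{rule}
\begin{gathered}
\text{A product of monomials has mean zero}\\
\text{if some edge belongs to exactly one of their graphs.}
\end{gathered}
\end{equation}
In particular, monomials with different edge sets are orthogonal.

The variable $W_\gamma$ is a monomial on the path $\gamma$, viewed as a graph. The
variable $W_{\gamma,a}$ is also a monomial. Its graph is $\gamma$ with a loop at $i_0$ if
$a=0$; it is $\gamma$ itself if $a=1$; and it is $\gamma$ with the extra edge
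$\{i_0,i_a\}$, which closes a cycle, if $a\geq2$. Each of these graphs is connected and
has the same vertices as $\gamma$. By \eqref{moments},
\[
\E|W_\gamma|^2=1,\qquad \E|W_{\gamma,a}|^2\leq C_0:=\max(1,\sigma_1^2,m_4).
\]

\begin{lemma}
\label{lem:second}
For deterministic unit vectors $\mb u,\mb v$ and all $N$, $n$, $a$,
\[
\E\|\mb S_n\mb u\|^2\leq2,\qquad
\E\|\mb T_{n,a}\mb u\|^2\leq2C_0,\qquad
N\,\E|\langle\mb v,\mb S_n\mb u\rangle|^2\leq2\ \ \text{if } n\geq1 .
\]
\end{lemma}

\begin{proof}
Each of $(\mb S_n\mb u)_i$, $(\mb T_{n,a}\mb u)_i$ and, for $n\geq1$,
$\langle\mb v,\mb S_n\mb u\rangle$ is a linear combination
$\sum_\gamma b_\gamma\xi_\gamma$ of monomials in which no edge set occurs more than twice.
Indeed, a path is determined by its edges up to reversal, and for $a\geq2$ the graph and
the root determine $\gamma$ up to the direction of the cycle. By orthogonality,
\[
\E\Big|\sum_\gamma b_\gamma\xi_\gamma\Big|^2\leq2\sum_\gamma|b_\gamma|^2\,\E|\xi_\gamma|^2 .
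\]
The first two bounds follow by summing over $i$, since
$\sum_{|\gamma|=n}|u_{i_n}|^2\leq N^n$. The third follows from
$\sum_{|\gamma|=n}|v_{i_0}|^2|u_{i_n}|^2\leq N^{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
Apply the triangle inequality in $L^2$ to \eqref{S} and \eqref{Tsum}. The bounds of Lemma
\ref{lem:second} do not depend on $n$, and $\sum_n(n+1)|\theta|^{-n}<\infty$.
\end{proof}

The next computation is the source of the constant $c_\theta$ and of the third moment
term.

\begin{lemma}
\label{lem:means}
For deterministic vectors $\mb u,\mb v$,
\begin{align}
\label{meanSS}
\E\langle\mb S_n\mb v,\mb S_{n'}\mb u\rangle
&=\delta_{nn'}\,\langle\mb v,\mb u\rangle\prod_{s=1}^n\Big(1-\frac sN\Big),\\
\label{meanST}
\E\langle\mb S_n\mb v,\mb T_{n',a}\mb u\rangle
&=\indicator{n=n'=a=1}\,\frac1N\langle\mb v,\mb M_3\mb u\rangle .
\end{align}
\end{lemma}

\begin{proof}
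Only pairs of terms with the same root and the same edges contribute. In \eqref{meanSS}
the two paths are then equal, and there are $(N-1)\cdots(N-n)$ paths of length $n$ with a
given last index.

In \eqref{meanST}, the graph of the term of $\mb T_{n',a}$ must be a path with the root at
one end. It has no loop and no cycle only if $a=1$, and then its root $i_1$ is an end only
if $n'=1$. So $n=n'=a=1$, and in this case the expectation is
\[
\frac1N\sum_{i\neq k}\E\big[\,\overline{W_{ik}v_k}\,(|W_{ik}|^2-1)\,u_i\big]
=\frac1N\sum_{i\neq k}\overline{v_k}\,(\mb M_3)_{ki}\,u_i .\qedhere
\]
\end{proof}

\section{Fluctuations of sums over paths}
\label{sec:fluct}

In this section we prove Theorems \ref{thm:centering} and \ref{thm:clt}. Let
$\mb u^1,\dots,\mb u^m$ be the columns of $\mb U$, and let $\mb u,\mb v$ stand for any two
of them, possibly equal. Implied constants may depend on $m$ and on the number and the
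lengths of the paths involved, but not on $N$. Put
\[
w_i:=N^{-1/2}+\sum_{l=1}^m|u^l_i|,\qquad
w(\gamma):=\prod_{i\in\gamma}w_i,\qquad
\epsilon_N:=\max_iw_i .
\]
Then $\sum_iw_i^2\leq(m+1)^2$, and delocalization says that $\epsilon_N\to0$. The monomial
indexed by $\gamma$ has coefficient $N^{-n/2}u_{i_n}$ in $\mb S_n\mb u$ and in
$\mb T_{n,a}\mb u$. For $n\geq1$ it has coefficient
$N^{-(n-1)/2}\overline{v_{i_0}}u_{i_n}$ in $\sqrt N\langle\mb v,\mb S_n\mb u\rangle$.
\emph{All these coefficients are at most $w(\gamma)$ in modulus.}

The \emph{multiplicity} of an index in a tuple of paths $(\gamma_1,\dots,\gamma_q)$ is the
number of $s$ for which $\gamma_s$ contains it. Call the tuple \emph{crowded} if no index
has multiplicity one and some index has multiplicity at least three.

\begin{lemma}
\label{lem:count}
Fix $q$ and the lengths of $\gamma_1,\dots,\gamma_q$.
\begin{enumerate}[(a)]
\item The sum of $w(\gamma_1)\cdots w(\gamma_q)$ over all crowded tuples is
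$O(\epsilon_N)$.
\item For each $s$, let $G_s$ be a connected graph with the same vertices as $\gamma_s$.
Suppose that no edge belongs to exactly one $G_s$ and that all multiplicities are at most
two. Then any two of the $G_s$ are equal or have no common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Group the tuples according to which of their indices coincide. The number of groups is
bounded. A group whose distinct indices have multiplicities $d_1,\dots,d_h$ contributes at
most
\[
\prod_{t=1}^h\sum_iw_i^{d_t}\leq\prod_{t=1}^h(m+1)^2\epsilon_N^{d_t-2}.
\]
Here every $d_t\geq2$, and some $d_t\geq3$.

(b) Let $i$ be a common vertex of $G_s$ and $G_{s'}$, where $s\neq s'$. An edge of $G_s$
at $i$ belongs to a second graph. That graph contains $i$, so it is $G_{s'}$. Hence the
other end of the edge is also a common vertex. By connectedness $G_s\subseteq G_{s'}$, and
by symmetry $G_s=G_{s'}$.
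\end{proof}

To have higher moments available, we truncate the entries inside $\mb S_n$. The matrix
$\mb X$ itself is never changed. Let $K:=\log(1/\epsilon_N)$, so that $K\to\infty$ and
$K^d\epsilon_N\to0$ for every fixed $d$. For $i\neq j$ put
\[
\widehat W_{ij}:=W_{ij}\indicator{|W_{ij}|\leq K}
-\E\big[W_{ij}\indicator{|W_{ij}|\leq K}\big],
\]
and define $\widehat W_\gamma$ and $\widehat{\mb S}_n$ from these entries. Then
$|\widehat W_{ij}|\leq2K$, $\E|\widehat W_{ij}|^2\leq1$, and
$\E|W_{ij}-\widehat W_{ij}|^2\leq m_4K^{-2}$. Replacing one factor at a time, we write
$W_\gamma-\widehat W_\gamma$ as a sum of $n$ monomials on $\gamma$, each with second
moment at most $m_4K^{-2}$. The proof of Lemma \ref{lem:second} then gives, for fixed $n$,
\begin{equation}
\label{trunc}
\E\|(\mb S_n-\widehat{\mb S}_n)\mb v\|^2
+N\,\E|\langle\mb v,(\mb S_n-\widehat{\mb S}_n)\mb u\rangle|^2=O(K^{-2}).
\end{equation}

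\begin{proof}[Proof of Theorem \ref{thm:centering}]
Fix $n,n',a$. Let $\mb B$ be $\mb S_{n'}$ or $\mb T_{n',a}$, and denote its monomials by
$\xi_\gamma$. We first show that $Y:=\langle\widehat{\mb S}_n\mb v,\mb B\mb u\rangle$ has
variance tending to zero. Expanding,
\[
\V Y\leq\sum w(\gamma_1)\cdots w(\gamma_4)\,
\Big|\operatorname{Cov}\Big(\overline{\widehat W_{\gamma_1}}\,\xi_{\gamma_2},\
\overline{\widehat W_{\gamma_3}}\,\xi_{\gamma_4}\Big)\Big|,
\]
where the first two terms have the same root, and so do the last two. Each covariance is
at most $C_0(2K)^{2n}$ in modulus.

Consider a nonzero covariance, and let $G_1,\dots,G_4$ be the graphs of its four
monomials. By \eqref{rule}, no edge belongs to exactly one of them. Hence no index has
multiplicity one: a root is shared by two paths, and every other vertex lies on an edge.
Suppose the quadruple is not crowded. Then Lemma \ref{lem:count}(b) gives $G_1=G_2$ and
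$G_3=G_4$, and these two graphs have no common vertex, as it would have multiplicity four.
The covariance then vanishes by independence, a contradiction. So only crowded quadruples
contribute, and Lemma \ref{lem:count}(a) gives $\V Y=O(K^{2n}\epsilon_N)\to0$.

By \eqref{trunc}, Lemma \ref{lem:second} and the Cauchy--Schwarz inequality,
$\E|Y-\langle\mb S_n\mb v,\mb B\mb u\rangle|\to0$. Therefore
\begin{equation}
\label{L1}
\E\big|\langle\mb S_n\mb v,\mb B\mb u\rangle
-\E\langle\mb S_n\mb v,\mb B\mb u\rangle\big|\to0 .
\end{equation}
By Lemma \ref{lem:second}, the left side is bounded uniformly in $N,n,n',a$. By dominated
convergence we may thus sum \eqref{L1} with the weights $|\theta|^{-n-n'}$ that come from
\eqref{S} and \eqref{Tsum}. The last term of \eqref{Tsum} contributes $O(N^{-1/2})$ in
$L^1$, again by Lemma \ref{lem:second}. Inserting the means from Lemma \ref{lem:means}, we
obtain, in $L^1$,
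\[
\langle\mb S\mb v,\mb S\mb u\rangle\to
\sum_{n\geq0}\theta^{-2n}\langle\mb v,\mb u\rangle=c_\theta\langle\mb v,\mb u\rangle,
\qquad
\langle\mb S\mb v,\mb T\mb u\rangle
-\frac{\langle\mb v,\mb M_3\mb u\rangle}{\theta^2N}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
For $n\geq1$ put $\mb Z_n:=\sqrt N\,\mb U^*\mb S_n\mb U$ and
$\widehat{\mb Z}_n:=\sqrt N\,\mb U^*\widehat{\mb S}_n\mb U$. We claim that, for every $L$,
the matrices $\mb Z_1,\dots,\mb Z_L$ converge jointly to independent GOE (GUE) matrices of
variance $1$. This suffices. Indeed, $\mb\Gamma_N=\sum_{n\geq1}\theta^{1-n}\mb Z_n$, the
terms with $n>L$ add up to $O(|\theta|^{-L})$ in $L^2$ uniformly in $N$ by Lemma
\ref{lem:second}, and $\sum_{n\geq1}\theta^{2-2n}=c_\theta$.

We start with the covariances. For paths of positive length, $\E[W_\gamma W_{\gamma'}]$
equals $1$ if $\gamma'$ is the reverse of $\gamma$, equals $2-\beta$ if $\gamma'=\gamma$,
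and vanishes otherwise. Two given distinct indices are the first and last index of
$(1+o(1))N^{n-1}$ paths of length $n$. Hence
\[
\E\big[(\mb Z_n)_{pl}(\mb Z_{n'})_{p'l'}\big]
=\delta_{nn'}(1+o(1))\sum_{i\neq k}\overline{u^p_i}\,u^l_k
\Big(\overline{u^{p'}_k}\,u^{l'}_i+(2-\beta)\,\overline{u^{p'}_i}\,u^{l'}_k\Big).
\]
Adding the terms $i=k$ changes the sum by at most $2\sum_iw_i^4=O(\epsilon_N^2)$. The
columns of $\mb U$ are orthonormal, and real when $\beta=1$, so the limit is
$\delta_{nn'}$ times \eqref{goe} with $s=1$. By \eqref{trunc}, the $\widehat{\mb Z}_n$
have the same limiting covariances, and it is enough to prove the claim for them.

Let $\zeta_1,\dots,\zeta_q$ be any entries of the matrices $\widehat{\mb Z}_n$, with
repetitions allowed. Expand $\E[\zeta_1\cdots\zeta_q]$ as a sum over tuples
$(\gamma_1,\dots,\gamma_q)$. Each term is at most $(2K)^d\prod_sw(\gamma_s)$ in modulus,
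where $d$ is the total length of the paths. So the crowded tuples contribute $o(1)$ by
Lemma \ref{lem:count}(a).

Consider a nonzero term that is not crowded. By \eqref{rule}, no edge belongs to exactly
one path, so every index that occurs has multiplicity exactly two. By Lemma
\ref{lem:count}(b), there is a unique pairing $\pi$ of $\{1,\dots,q\}$ such that paired
paths have the same graph and different pairs have no common vertex. The expectation then
factors over the pairs.

On the other hand, expanding $\prod_{\{s,s'\}\in\pi}\E[\zeta_s\zeta_{s'}]$ yields these
same terms, together with terms in which two different pairs share a vertex. The latter
come from crowded tuples and obey the same bound, so they contribute $o(1)$. Thus
\[
\E[\zeta_1\cdots\zeta_q]=\sum_\pi\prod_{\{s,s'\}\in\pi}\E[\zeta_s\zeta_{s'}]+o(1),
\]
where the sum is over all pairings and is empty for odd $q$. This is Wick's formula for
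Gaussian moments. The conjugate of an entry of $\widehat{\mb Z}_n$ is again an entry, so
we have found the limits of all joint moments of the real and imaginary parts. The claim
follows by the method of moments.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We write $O_P(a_N)$ for a quantity whose norm divided by $a_N$ is tight, and $o_P(a_N)$
when this ratio tends to zero in probability. Let $\mb A=\mb V\mb D\mb V^*$, where $\mb V$
is a deterministic $N\times r$ matrix with orthonormal columns and $\mb D$ is the fixed
diagonal matrix of the nonzero eigenvalues. We first count the outliers.

\begin{lemma}
\label{lem:location}
Fix $\tau>1$ that is not an eigenvalue of $\mb A$. With probability tending to one,
$\mb X+\mb A$ has as many eigenvalues greater than $\rho_\tau$ as $\mb A$ has eigenvalues
greater than $\tau$, counted with multiplicity.
\end{lemma}

\begin{proof}
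Since $\rho_\tau>2$, Theorem \ref{thm:norm} lets us work on the event that
$\mb R:=(\rho_\tau-\mb X)^{-1}$ is positive definite with norm at most $2/(\rho_\tau-2)$.
Multiplying \eqref{T}, for $\theta=\tau$, by $\mb R$ gives
\[
\tau\mb R=\mb S(\tau)+N^{-1/2}\,\mb R\,\mb T(\tau).
\]
By Proposition \ref{prop:bounds}, $\mb V^*\mb R\mb V\to\tau^{-1}\mb I$ in probability.
Next,
\[
\mb R^{1/2}(\mb X+\mb A-\rho_\tau)\mb R^{1/2}=\mb R^{1/2}\mb A\mb R^{1/2}-\mb I .
\]
By Sylvester's law of inertia, the number we seek is the number of eigenvalues of
$\mb R^{1/2}\mb A\mb R^{1/2}$ greater than $1$. The nonzero eigenvalues of this matrix are
those of the $r\times r$ matrix $\mb D\mb V^*\mb R\mb V$. The latter converges in
probability to $\mb D/\tau$, which does not have $1$ as an eigenvalue. The lemma follows
by continuity of eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\theta=\theta_j$, $m=k_j$ and $\mb U=\mb U_N$, and let
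\[
\mb H:=\mb X+\mb A-\rho_\theta,\qquad
\mu_i:=\lambda_{k_1+\dots+k_{j-1}+i}-\rho_\theta\quad(1\leq i\leq m).
\]
If $\theta>1$, choose $1<\tau_1<\theta<\tau_2$ so that $\theta$ is the only eigenvalue of
$\mb A$ in $[\tau_1,\tau_2]$. Then $\rho_{\tau_1}<\rho_\theta<\rho_{\tau_2}$. Lemma
\ref{lem:location}, applied to $\tau_1$ and $\tau_2$, gives a constant $\delta>0$ such
that, with probability tending to one, the $N-m$ eigenvalues of $\mb H$ other than
$\mu_1,\dots,\mu_m$ have modulus at least $\delta$. If $\theta<-1$, we reach the same
conclusion by applying the lemma to $-\mb X$ and $-\mb A$.

By \eqref{T} and $\mb A\mb U=\theta\mb U$,
\begin{equation}
\label{residual}
\mb H\mb S\mb U=N^{-1/2}\,\mb T\mb U+\mb A(\mb S-\mb I)\mb U .
\end{equation}
Proposition \ref{prop:bounds} gives $\mb T\mb U=O_P(1)$ and
$\mb F:=\mb V^*(\mb S-\mb I)\mb U=O_P(N^{-1/2})$. Hence, by \eqref{residual} and Theorem
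\ref{thm:centering}, the matrix $\mb\Psi:=c_\theta^{-1/2}\mb S\mb U$ satisfies
\[
\mb H\mb\Psi=O_P(N^{-1/2}),\qquad \mb\Psi^*\mb\Psi=\mb I+o_P(1).
\]
Lemma \ref{lem:ritz} of the Appendix now yields
\begin{equation}
\label{ritz}
\mu_i=\lambda_i(\mb\Psi^*\mb H\mb\Psi)+o_P(N^{-1/2}),\qquad 1\leq i\leq m .
\end{equation}

Multiply \eqref{residual} on the left by $\sqrt N(\mb S\mb U)^*$. Since
$(\mb S\mb U)^*\mb A=\theta\mb U^*+\mb F^*\mb D\mb V^*$, we obtain
\begin{align*}
c_\theta\sqrt N\,\mb\Psi^*\mb H\mb\Psi
&=(\mb S\mb U)^*\mb T\mb U+\mb\Gamma_N+\sqrt N\,\mb F^*\mb D\mb F\\
&=\frac1{\theta^2N}\mb U^*\mb M_3\mb U+\mb\Gamma_N+o_P(1),
\end{align*}
where the second line uses Theorem \ref{thm:centering}. Together with \eqref{ritz} and
Weyl's inequality $|\lambda_i(\mb B)-\lambda_i(\mb B')|\leq\|\mb B-\mb B'\|$, this proves
\eqref{main} with $\mb\Gamma_N$ in place of $\mb G_N$.

By Theorem \ref{thm:clt}, $\mb\Gamma_N$ converges in distribution to a GOE (GUE) matrix of
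variance $c_\theta=\theta^2/(\theta^2-1)$. Skorokhod's representation theorem gives copies
$\mb\Gamma_N'$ of $\mb\Gamma_N$ that converge almost surely to such a matrix $\mb G'$.
Given $\mb W_N$, sample $\mb G_N$ from the conditional law of $\mb G'$ given
$\mb\Gamma_N'$, evaluated at $\mb\Gamma_N$. Then $(\mb\Gamma_N,\mb G_N)$ has the law of
$(\mb\Gamma_N',\mb G')$. So $\mb G_N$ has the required law and $\mb\Gamma_N-\mb G_N\to0$
in probability. One more use of Weyl's inequality gives \eqref{main}.
\end{proof}

\begin{remark}
Suppose that several eigenvalues $\theta_j$ satisfy the hypotheses of Theorem
\ref{thm:main}, and let $\mb U$ contain the eigenvectors of all of them. The matrices
$\mb\Gamma_N$ for different $j$ are built from disjoint diagonal blocks of the matrices
$\mb Z_n$. By the claim in the proof of Theorem \ref{thm:clt}, the corresponding matrices
$\mb G_N$ can therefore be taken independent.
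\end{remark}

\section{Appendix}

The following is a standard kind of error bound for the Rayleigh--Ritz method; see
\cite[Chapter 11]{Pa} for that theory. We include a proof of the form used above.

\begin{lemma}
\label{lem:ritz}
Let $\mu_1\geq\dots\geq\mu_m$ be $m$ of the eigenvalues of an $N\times N$ Hermitian matrix
$\mb H$, and suppose that the other $N-m$ have modulus at least $\delta>0$. For an
$N\times m$ matrix $\mb\Psi$, put
\[
\eta:=\|\mb H\mb\Psi\|,\qquad \kappa:=\|\mb\Psi^*\mb\Psi-\mb I\|+\eta^2/\delta^2 .
\]
If $\kappa\leq1/2$, then
$|\lambda_i(\mb\Psi^*\mb H\mb\Psi)-\mu_i|\leq\eta^2/\delta+3\kappa\eta$ for
$1\leq i\leq m$.
\end{lemma}

\begin{proof}
Let $\mb\Lambda:=\operatorname{diag}(\mu_1,\dots,\mu_m)$, and choose $\mb\Phi$ with
orthonormal columns such that $\mb H\mb\Phi=\mb\Phi\mb\Lambda$. Write
$\mb\Psi=\mb\Phi\mb B+\mb\Psi_\perp$ with $\mb\Phi^*\mb\Psi_\perp=0$. The two terms of
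$\mb H\mb\Psi=\mb\Phi\mb\Lambda\mb B+\mb H\mb\Psi_\perp$ have orthogonal ranges, so
$\|\mb\Lambda\mb B\|\leq\eta$ and $\|\mb H\mb\Psi_\perp\|\leq\eta$. The assumption on the
other eigenvalues gives $\|\mb\Psi_\perp\|\leq\eta/\delta$. Therefore
\[
\|\mb\Psi^*\mb H\mb\Psi-\mb B^*\mb\Lambda\mb B\|
=\|\mb\Psi_\perp^*\mb H\mb\Psi_\perp\|\leq\eta^2/\delta,\qquad
\|\mb B^*\mb B-\mb I\|\leq\kappa .
\]
By the second bound, the unitary factor $\mb Q$ in the polar decomposition of $\mb B$
satisfies $\|\mb B-\mb Q\|\leq\kappa$. Then
$\|\mb\Lambda\|=\|\mb\Lambda\mb Q\|\leq\eta+\kappa\|\mb\Lambda\|$, so
$\|\mb\Lambda\|\leq2\eta$. Consequently
\[
\|\mb B^*\mb\Lambda\mb B-\mb Q^*\mb\Lambda\mb Q\|
\leq\|(\mb B-\mb Q)^*\mb\Lambda\mb B\|+\|\mb Q^*\mb\Lambda(\mb B-\mb Q)\|
\leq3\kappa\eta .
\]
The eigenvalues of $\mb Q^*\mb\Lambda\mb Q$ are $\mu_1,\dots,\mu_m$, and Weyl's inequality
finishes the proof.
\end{proof}

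\end{document}
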